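\documentclass[a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\K}{\mathbb{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\CE}{\mathcal{C}E}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{\textbf{Calabi-Yau completions via degenerating Legendrian fronts}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Lambda_{p,q,r}$ be the link of Legendrian 2-spheres that Y.~Li associates with a stabilized cusp singularity. We give a short proof of his theorem that the Chekanov-Eliashberg algebra of this link is the 3-Calabi-Yau completion of a quiver algebra. The proof uses an action estimate and one type of Morse flow tree, and computes no orientations. It covers all fields and all triples, except for characteristic 2 with $p,q,r\geq3$. In that remaining case we prove that the theorem is false.
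\end{abstract}

\section{Introduction}

\subsection{Background}

Let $M$ be a Weinstein manifold built from a ball by attaching critical handles along a Legendrian link $\Lambda$. By the surgery formula \cite{bee}, the Chekanov-Eliashberg dg algebra $\CE(\Lambda)$ computes the wrapped Floer cochains of the cocores. For several families the answer is a Ginzburg algebra, or a Calabi-Yau completion in the sense of Keller \cite{kel}. This holds for ADE Milnor fibers of complex dimension at least three \cite{ekl,lu}, and in characteristic zero for doubly stabilized Brieskorn-Pham singularities \cite{li2}. Both cases can be deduced from Koszul duality and Seidel's description of double suspensions \cite{sei}. After only one stabilization the answer may depend on the field. For the $D_n$ surfaces, Etg\"u and Lekili \cite{etl} obtain a deformation of the Ginzburg algebra that is trivial precisely when the characteristic is not 2.

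Li \cite{li} studies the smooth fibers of $x^p+y^q+z^r+\lambda xyz+w^2$, where $p,q,r\geq2$. He presents them by links $\Lambda_{p,q,r}$ of $p+q+r-1$ Legendrian spheres. His main result \cite[Theorem 1.2]{li} asserts that, over every field, $\CE(\Lambda_{p,q,r})$ is quasi-isomorphic to the completion $\Pi_3(\mathcal{A}_{p,q,r})$ of the directed Fukaya algebra computed by Keating \cite{kea}. The argument writes out the cellular dg algebra of Rutherford-Sullivan \cite{rs} over $\mathbb{Z}/2$ and cancels most of its generators by hand. It then recovers signs from Karlsson's orientation formulas \cite{kar}, Koszul duality and Seidel's theorem. We know of no other proof.

\paragraph{Conventions} We fix a field $\K$ and let $\Bbbk$ be the sum of one copy of $\K$ for each component of the link. Gradings are homological, so they are the negatives of those in \cite{li}. Paths are read from left to right. Throughout, $i\in\{1,2\}$ and $j,k\in\{1,2,3\}$.

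\subsection{Main result}

\begin{theorem}\label{main}
Let $p,q,r\geq2$.
\begin{itemize}
\item[(i)] If $\mathrm{char}(\K)\neq2$ or $\min(p,q,r)=2$, then $\CE(\Lambda_{p,q,r})$ and $\Pi_3(\mathcal{A}_{p,q,r})$ are quasi-isomorphic as dg algebras over $\Bbbk$.
\item[(ii)] If $\mathrm{char}(\K)=2$ and $p,q,r\geq3$, then they are not.
\end{itemize}
\end{theorem}

Thus the assertion of \cite{li} cannot be proved in its stated generality, and (i) is all of it that is true. The differential found in \cite[Section 7]{li} is quadratic. We find in addition a term of length five, which can be removed in case (i) but not in case (ii). Part (i) is proved in Sections \ref{algebra} to \ref{trees}, and part (ii) in Section \ref{two}.

The method is as follows. We choose a front on which the five main components nearly coincide along arcs. It has exactly one Reeb chord for each generator of the Ginzburg algebra, and every chord has length close to $0$ or to $2$. This leaves very few possible words in the differential. One type of flow tree shows that the essential coefficients are nonzero, and $\partial^2=0$ then determines the quadratic terms up to a linear change of generators. Signs play no role, because three distinct points of $\mathbb{P}^1$ have no moduli. Two identities in the Ginzburg algebra remove the remaining terms.

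Separating the chords of nearly parallel copies into long and short ones is an idea of Ekholm-Etnyre-Sabloff \cite{eesa}, and the shear that we use to avoid unwanted chords imitates Ng's resolution \cite{ng}. The plan of computing a deformation and then trivializing or obstructing it follows \cite{etl}. From \cite{li} we take only the two objects to be compared, namely the front of the link and Keating's quiver with relations. The external results used are stated in Sections \ref{ginzburg} and \ref{foundations}.

\paragraph{Remark} Here is a heuristic for (ii), which is not used below. For the triple $(3,3,3)$, the mirror proposed in \cite{lu} has potential $x^3+y^3+z^3+w^2+x_0xyzw$, and the Calabi-Yau completion corresponds to dropping the last term. Eliminating a term linear in $w$ means completing the square, which requires dividing by 2.

\section{Deformations of the Ginzburg algebra}\label{algebra}

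This section contains the algebra needed for Theorem \ref{main}(i).

\subsection{The Ginzburg algebra}\label{ginzburg}

Consider the quiver with vertices $A$, $B$ and three chains
\[P_1\to\dots\to P_{p-1},\qquad Q_1\to\dots\to Q_{q-1},\qquad R_1\to\dots\to R_{r-1}.\]
We denote the first vertices of the chains by $P,Q,R$, or by $X_1,X_2,X_3$. The rest of a chain is its \textit{tail}. The other arrows are $a_i:A\to B$, $b_j:B\to X_j$ and $c_j:X_j\to A$. Put $a_3=-a_1-a_2$, and let $U$ be the span of $a_1,a_2$.

The algebra $\mathcal{A}_{p,q,r}$ is given by this quiver without the $c_j$, with relations $a_jb_j=0$. (See \cite[Section 3.3]{li}, where our $a_1,a_2$ are called $a_2,-a_1$.) It is a one-point extension of a hereditary algebra, so its global dimension is at most 2. For a quiver algebra of global dimension at most 2, Keller \cite[Theorem 6.10]{kel} identifies $\Pi_3$ with the uncompleted Ginzburg algebra obtained by adding a reversed arrow $c_j$ for each minimal relation $r_j$, with potential $\sum r_jc_j$.

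Hence $\Pi_3(\mathcal{A}_{p,q,r})$ is quasi-isomorphic to the following dg algebra $\G$. It is freely generated over $\Bbbk$ by the arrows $y$ in degree 0, reversed arrows $y^*$ in degree 1, and loops $z_v$ in degree 2. With the abbreviations
\[m_j=b_jc_j,\qquad \beta_j=b_jb_j^*,\qquad \gamma_j=c_j^*c_j,\]
the nonzero differentials of generators are
\[da_i^*=m_i-m_3,\quad db_j^*=c_ja_j,\quad dc_j^*=a_jb_j,\quad
dz_v=t_v:=\sum_{y\text{ from }v}yy^*-\sum_{y\text{ to }v}y^*y.\]

Let $x_j$ be the arrow from $X_j$ into its tail. Set $\xi_j=x_jx_j^*$, or $\xi_j=0$ if that tail is empty, and set $\eta_j=b_j\xi_jc_j$. We call the closed paths
\begin{equation}\label{quintic}
a\eta_j,\qquad \eta_ja,\qquad \xi_jc_jab_j,\qquad c_jab_j\xi_j\qquad(a\in U)
\end{equation}
\textit{quintic words}. They are cycles. Let $\phi=(\phi_v)$ assign to each vertex a linear combination of the quintic words based there. We define $\G^\phi$ to be $\G$ with the differential of $z_v$ changed to $t_v+\phi_v$.

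\subsection{Normalizing the coefficients}

\begin{lemma}\label{normal}
Let $\partial$ be a differential on the graded algebra underlying $\G$ with the following properties.
\begin{itemize}
\item[(a)] $\partial b_j^*=c_j\ell_j$, where $\ell_1,\ell_2,\ell_3\in U$ are pairwise independent.
\item[(b)] $\partial c_j^*\in Ub_j$, each $\partial a_i^*$ is in the span of the $m_j$, and the reversed tail arrows are cycles.
\item[(c)] $\partial z_v$ is a combination of quadratic and quintic words. For each arrow $y\neq a_1,a_2$, the words $yy^*$ and $y^*y$ occur with nonzero coefficients.
\end{itemize}
Then a linear change of generators identifies this dg algebra with some $\G^\phi$.
\end{lemma}
\begin{proof}
Quintic words and words in tail letters are cycles, so we can ignore them when expanding $\partial^2=0$. The equation $\partial^2z_{X_j}=0$ shows that $\partial c_j^*$ is a nonzero multiple of $\ell_jb_j$. Rescale $b_j^*$ so that $\sum\ell_j=0$, and take $a_i=\ell_i$. Rescale $c_j^*$ and $z_{X_j}$ so that $\partial c_j^*=a_jb_j$ and $\partial z_{X_j}=c_jc_j^*-b_j^*b_j+\cdots$.

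Multiplying $c_j,b_j^*,z_{X_j}$ by a common scalar preserves these formulas. So we may assume that the quadratic part of $\partial z_A$ is $\sum a_iy_i-\sum\gamma_j$, with $y_i$ in the span of $a_1^*,a_2^*$. Now $\partial^2z_A=0$ gives $\partial y_i=m_i-m_3$. In particular $y_1,y_2$ are independent, and we take $a_i^*=y_i$.

The quadratic part of $\partial z_B$ is $\sum\lambda_j\beta_j-\sum y_i'a_i$, and $\partial^2z_B=0$ gives $\partial y_i'=\lambda_im_i-\lambda_3m_3$. This lies in the span of the $m_i-m_3$, so the $\lambda_j$ are equal. After rescaling $z_B$ we get $\lambda_j=1$ and $y_i'=a_i^*$. Finally, move along each tail, rescaling the reversed arrows and the loops in turn.
\end{proof}

\subsection{Removing the quintic words}

\begin{proposition}\label{remove}
If $\mathrm{char}(\K)\neq2$ or some tail is empty, then every $\G^\phi$ is quasi-isomorphic to $\G$.
\end{proposition}
\begin{proof}
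Write $\sim$ for equality modulo boundaries in $\G$. We first show that
\begin{equation}\label{relations}
a_j\eta_j\sim0,\qquad \eta_1+\eta_2+\eta_3\sim0,\qquad \xi_1\omega+\omega\xi_1\sim0,\quad\text{where }\omega=c_1a_2b_1.
\end{equation}
The first holds because $a_j\eta_j=d(c_j^*\xi_jc_j)$. For the second, use $d(b_jz_{X_j}c_j)=\eta_j+m_j\gamma_j-\beta_jm_j$ and
\[\sum_j(m_j\gamma_j-\beta_jm_j)=d\Big(\sum_i(a_i^*\gamma_i+\beta_ia_i^*-a_i^*a_ia_i^*)-m_3z_A-z_Bm_3\Big).\]
For the third, put $t=c_1c_1^*-b_1^*b_1\sim-\xi_1$ and $e=a_1^*-a_2^*$. Then
\[t\omega+\omega t=d\big(b_1^*(ea_2+\beta_2)b_1+c_1(a_2e+\gamma_2)c_1^*\big)+c_1Yb_1,\]
where
\[Y=\gamma_1a_2+\gamma_2a_1-a_1\beta_2-a_2\beta_1+a_2ea_1-a_1ea_2
=d\big(c_1^*b_1^*+c_2^*b_2^*-c_3^*b_3^*+a_3z_B+z_Aa_3\big).\]

Consider degree 0 derivations $D$ that send $a_i^*,b_j^*,c_j^*$ to combinations of length 4 paths in the letters $a,b,c,x,x^*$, with the same endpoints, and kill the other generators. Call $\phi$ \textit{trivial} if $\phi_v+Dt_v\sim0$ for some such $D$ and all $v$. The trivial $\phi$ form a subspace. Each of the following choices of $D$, with all other values zero, changes two of the $t_v$:
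\[\begin{array}{lll}
Da_i^*=\eta_j: & Dt_A=a_i\eta_j, & Dt_B=-\eta_ja_i;\\
Db_j^*=\xi_jc_ja: & Dt_B=\eta_ja, & Dt_{X_j}=-\xi_jc_jab_j;\\
Dc_j^*=ab_j\xi_j: & Dt_{X_j}=c_jab_j\xi_j, & Dt_A=-a\eta_j.
\end{array}\]
So the four words (\ref{quintic}) have the same class $[a,j]$ modulo trivial deformations. By (\ref{relations}),
\[[a_j,j]=0,\qquad [a,1]+[a,2]+[a,3]=0,\qquad 2[a_2,1]=0.\]
Under our hypothesis, the linear map $[\,\cdot\,,l]$ vanishes for some $l$. Indeed, we can take the index of an empty tail, or $l=1$ if 2 is invertible. For the other two indices, $[\,\cdot\,,j]=-[\,\cdot\,,k]$ vanishes on the basis $a_j,a_k$. Thus every $\phi$ is trivial.

Choose $D$, and $\zeta_v$ of length 4, with $d\zeta_v=\phi_v+Dt_v$. Then $y\mapsto y$, $y^*\mapsto y^*+Dy^*$, $z_v\mapsto z_v+\zeta_v$ defines a dg algebra map $f:\G^\phi\to\G$. It restricts to an automorphism of the common subalgebra $\mathcal{B}$ generated by the $y$ and $y^*$.

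Filter both sides by the number of letters $z_v$. Put $H=H_*(\mathcal{B})$, and let $Z$ be the span of the $z_v$. The associated graded algebras have homology $\bigoplus_nH\otimes(Z\otimes H)^{\otimes n}$. There $f$ acts by an automorphism of $H$ together with a substitution $z\mapsto z+Nz$, where $N$ is an endomorphism of the bimodule $H_0\otimes Z\otimes H_0$ raising length by 3. In $H_0$ the $m_j$ have a common value $m$, and $a_jm=ma_j=0$ for all $j$. So all paths of length 4 in $a,b,c$ vanish, and $H_0$ is finite-dimensional. Hence $N$ is nilpotent and $f$ is a quasi-isomorphism.
\end{proof}

\section{A degenerate Legendrian front}\label{front}

We describe the link $\Lambda_{p,q,r}\subset J^1(\mathbb{R}^2)$ and move it to a convenient position. Its components are named after the vertices of the quiver.

\subsection{The link}

A \textit{saucer} is a Legendrian sphere with front $z=h\pm F^{3/2}$ over a disc $D=\{F\geq0\}$, where $dF\neq0$ on $\partial D$. We write $u$ and $l$ for its upper and lower sheets. We say that $v$ \textit{clasps} $w$ \textit{along} $E_{vw}=\{u_w\geq l_v\}$ if, over $D_v\cap D_w$, we have $u_v>u_w$ and $l_v>l_w$, and zero is a regular value of $u_w-l_v$.

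The front of $\Lambda_{2,2,2}$ in \cite[Figures 5 and 13]{li} consists of five saucers with these properties.
\begin{itemize}
\item[(L1)] $B$ clasps each of $P,Q,R$, and each of these clasps $A$, along one disc.
\item[(L2)] $D_P$ and $D_Q$ are disjoint, and $B$ clasps $A$ along two discs, one inside each of them.
\item[(L3)] $P$ and $Q$ lie strictly between the sheets of $R$.
\end{itemize}
To obtain $\Lambda_{p,q,r}$ one adds the tails. Each tail component is a saucer clasped along a disc by its predecessor, and its front meets only those of its neighbors in the chain. Starting from the end of the chain, we can therefore shrink each one to an arbitrarily small meridian of its predecessor. It can then be slid to any point of the lower sheet, and carried along during isotopies of the other components.

\begin{lemma}\label{unique}
Properties (L1)--(L3) determine $\Lambda_{2,2,2}$ up to Legendrian isotopy. Likewise, all links of two saucers clasped along one disc are Legendrian isotopic.
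\end{lemma}
\begin{proof}
If two such fronts have the same sets $D_v$ and $E_{vw}$, linear interpolation of the sheets preserves all the conditions, so it is an isotopy. It remains to standardize these sets.

Along its cusp edge $B$ lies above everything else, so $D_B$ can be enlarged to a big disc without creating crossings. Do the same with $A$, and then with $R$, which can be continued between $u_A$ and $l_B$. Next enlarge clasp discs by raising $u_R$ and lowering $l_R,l_P,l_Q$, pushing the sheets beyond them out of the way. We can thus arrange strict inclusions
\[E_{BP}\subset E_{PA},\qquad E_{BQ}\subset E_{QA},\qquad D_P\cup D_Q\subset E_{BR}\subset E_{RA}.\]
The two discs of $E_{BA}$ automatically lie inside $E_{BP}$ and $E_{BQ}$. Any two systems of discs nested in this way are related by an isotopy of the plane. For two saucers, the first enlargement suffices.
\end{proof}

\subsection{The model}

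Use polar coordinates with angle $\theta\in\mathbb{R}/16\mathbb{Z}$ and radius $\rho$, and put $s=5-\rho$. Fix three smooth functions:
\begin{itemize}
\item $G(s)$, with $G(s)=s$ near $0$, $G'>0$ for $s<1$, $G=1$ on $[1,2]$, $G'<0$ for $s>2$, and $G(3)=0$. We also require that $\tau=G^{3/2}$ satisfy $\tau''<0$ on $[\frac12,1)$.
\item $\chi\geq0$ on $[-7,7]$, even and convex, with zero set $[-5,5]$ and $\chi(7)>1$.
\item $\psi(s)$, nondecreasing, zero for $s\leq\frac54$, and with $\psi'>2\max|\tau'|$ for $s\geq\frac32$.
\end{itemize}
Choose a large constant $M$, and then a small $\epsilon>0$. Put $\sigma(s)=M\epsilon(s+2)+\psi(s)$ and $g(\theta)=8\chi(\theta)+\epsilon\theta^2$. The front of the component $v$ is
\[z=g_v(\theta)+\kappa_v\sigma(s)\pm T_v,\qquad T_v=\big(G(s-\kappa_v\epsilon)-\chi_v(\theta)\big)^{3/2},\]
with the following data.
\[\begin{array}{c|c|c|c|c}
v&\text{range of }\theta&\kappa_v&g_v&\chi_v\\\hline
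B&[-3,11]&1&g(\theta-4)&\chi(\theta-4)\\
A&[-11,3]&-1&-g(\theta+4)&\chi(\theta+4)\\
P&[-3,3]&0&(g_A+g_B)/2&\chi_A+\chi_B\\
Q&[5,11]&0&(g_A+g_B)/2&\chi_A+\chi_B\\
R&\text{all}&0&0&0
\end{array}\]
For $R$ we replace $G$ by $1$ on $s\geq1$, so that it extends over the origin. Thus $R$ is round, $A$ and $B$ are crescents along its rim, and $P$ and $Q$ lie over the two regions where the crescents overlap.

Give $u_v$ and $l_v$ the Maslov potentials $\kappa_v$ and $\kappa_v-1$, as in \cite{li}. A Reeb chord is a critical point of a positive difference of sheets. We regard it as an arrow from the component of its upper end to that of its lower end. Its degree is the difference of the potentials, plus the Morse index, minus one.

Call the generators $a_i$, $b_j^*$, $c_j^*$, $z_A$, $z_B$, $z_{X_j}$ of $\G$ \textit{long}, and the others \textit{short}.

\begin{proposition}\label{model}
After a small perturbation and the addition of small tails, this front represents $\Lambda_{p,q,r}$. Its Reeb chords are the generators of $\G$, with the correct endpoints and degrees. Long chords have length $2-O(\epsilon)$, and short chords have length $O(\epsilon)$.
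\end{proposition}
\begin{proof}
\textit{Angular derivatives.} Over $[-3,3]$, the functions $\chi_A$ and $\chi_B$ are supported in $\theta\geq1$ and $\theta\leq-1$ respectively, and
\[g_B-g_P=g_P-g_A=4(\chi_A+\chi_B)+\epsilon(\theta^2+16),\qquad g_P-g_R=4(\chi_B-\chi_A)-8\epsilon\theta.\]
The symmetry $\theta\mapsto8-\theta$ gives the same picture for $Q$. So in every difference $g_v-g_w$, the $\chi$-terms have coefficient at least 4 in absolute value, and their derivative never opposes that of the $\epsilon$-term. Also $|\partial_\theta T_v|\leq\frac32|\chi_v'|$. Hence the $\theta$-derivative of a sheet of $v$ minus a sheet of $w$ has the sign of $(g_v-g_w)'$.

It follows that there are no chords among $P,Q,R$. For the other pairs, ordered so that $n=\kappa_v-\kappa_w>0$, the chords lie on the rays where $g_v-g_w$ has a minimum. These minima are nondegenerate, and $\chi_v=\chi_w=0$ near them.

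\textit{Radial derivatives.} On such a ray, the term $n\psi$ makes every sheet of $v$ minus every sheet of $w$ strictly increasing for $s\geq\frac32$. For $s\leq\frac32$, let $\mu$ be the mean of $\tau''$ over $[s-\kappa_v\epsilon,s-\kappa_w\epsilon]$, and put $S=\tau'(s-\kappa_v\epsilon)+\tau'(s-\kappa_w\epsilon)\geq0$. Then
\begin{align*}
(u_v-u_w)'&=n\psi'+n\epsilon(M-\mu),&(u_v-l_w)'&=S+n\sigma',\\
(l_v-l_w)'&=n\psi'+n\epsilon(M+\mu),&(u_w-l_v)'&=S-n\sigma'.
\end{align*}
Near $0$ we have $\tau''=\frac34s^{-1/2}$, and elsewhere in this range $|\tau''|<M$. So $u_v-l_w$ and $l_v-l_w$ have no critical points. The function $u_v-u_w$ has exactly one, a nondegenerate minimum of value $O(\epsilon)$ near $s_0=(3/4M)^2$.

For $s\leq\frac34$, the function $S$ is at least a constant times $\sqrt\epsilon$. Beyond that it decreases strictly until it vanishes. So $u_w-l_v$ has exactly one critical point, a nondegenerate maximum of value $2-O(\epsilon)$ near $s=1$.

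Since $M>\max|\tau'|$, both $u_v-u_w$ and $l_v-l_w$ are positive on the ray, and hence everywhere. Thus $v$ clasps $w$ along one disc for each ray, which gives (L1). Property (L2) follows, since $l_B>l_P=u_P>u_A$ wherever $\partial D_P$ meets $D_A\cap D_B$, and likewise for $Q$. The minima have degree $n-1$ and the maxima have degree $2-n$. We name them as follows.
\[\begin{array}{c|c|c|c}
(v,w)&\text{rays}&\text{minimum of }u_v-u_w&\text{maximum of }u_w-l_v\\\hline
(B,A)&0,\ 8&a_1^*,a_2^*&a_1,a_2\\
(B,X_j)&0,\ 8,\ 4&b_1,b_2,b_3&b_1^*,b_2^*,b_3^*\\
(X_j,A)&0,\ 8,\ -4&c_1,c_2,c_3&c_1^*,c_2^*,c_3^*
\end{array}\]

\textit{The isotopy class.} We exhibit an isotopy to a front that also satisfies (L3). First translate $B$ up and $A$ down by $0.99$. No chord shrinks to zero, so (L1) and (L2) persist.

Then replace $G$ by $G-t$ in $P$ and $Q$, for $0\leq t\leq0.9$. The statement about angular derivatives still holds. So no tangency with $R$ occurs, and for $A$ and $B$ we need only inspect the rays. There $-O(\epsilon)\leq T_B-T_P<0.97$, so $u_B>u_P$ and $l_B>l_P$. A critical point of $u_P-l_B$ has $0\leq T_B'\leq M\epsilon$ and $s\leq1+\epsilon$. It is therefore near $s=0$, where $u_P-l_B<0$, or near $s=1$, where $u_P-l_B>0$. The same applies to $A$ and to $Q$, so the clasps persist.

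At the end, $\chi_P\leq0.1$ and $G\geq0.9$ over $D_P$. Thus $|z|<0.5$ on $P$, while $T_R>0.8$ there, and similarly for $Q$. This is (L3), and Lemma \ref{unique} applies. We now return to the original model.

\textit{Pure chords.} The critical set of $T_v$ is the plateau $T_v=1$. Inside the bracket defining $T_v$, subtract $\delta((s-\frac32)^2+(\theta-\theta_v)^2)$, where $\theta_v$ is the midpoint of the range of $\theta$. For $R$ subtract $\delta\rho^2$. This leaves a single nondegenerate maximum $z_v$, of degree 2 and length 2. For $\delta\ll\epsilon$ the mixed chords persist and no new ones appear.

\textit{Tails.} Regard $(\theta,s)$ as Cartesian coordinates and consider the saucer $A$ alone. The derivatives above show that $l_A$ is negative and has no critical point. They also show that $u_A$ has exactly two, a saddle with negative value and a maximum with positive value.

Scale the base by a small $\lambda$ and the height by $\lambda^2$. Then add the function defining the lower sheet of the predecessor, near a point that is not an end of a chord. The result is a meridian whose Lagrangian projection lies in a ball of radius $O(\lambda)$, so it has chords only with itself and with that sheet. Give its upper sheet the potential of that sheet. The three new chords are then $y,y^*,z$, of degrees $0,1,2$ and length $O(\lambda^2)$. Repeat this along each chain.
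\end{proof}

\section{Morse flow trees}\label{trees}

In this section we check that the front of Proposition \ref{model} satisfies the hypotheses of Lemma \ref{normal}.

\subsection{Foundations}\label{foundations}

The algebra $\CE(\Lambda)$ is freely generated over $\Bbbk$ by the Reeb chords. Its differential counts rigid holomorphic discs, each with coefficient $\pm1$, and its quasi-isomorphism type is a Legendrian isotopy invariant \cite{ees1,ees2}. By Ekholm's theorem \cite[Theorem 1.1]{ek}, after a small perturbation of the surface and the metric, one may count rigid flow trees instead. We use these facts about them \cite[Sections 2 and 3]{ek}.
\begin{itemize}
\item Each edge, oriented away from the positive puncture, is a negative gradient line of a positive difference of two sheets. We call the sheets its \textit{sides} and the difference its \textit{height}. The sides trace out a path in $\Lambda$ that jumps only at punctures.
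\item Height decreases along edges. At a vertex, the incoming height is the sum of the outgoing heights and the length of the negative puncture there, if any.
\item At a $Y_0$-vertex, an edge with sides $(F,F')$ splits into edges $(F,F'')$ and $(F'',F')$. A 2-valent negative puncture is the case where one of these is constant at a chord. The other vertices that are not punctures occur only where a side meets a cusp edge.
\end{itemize}
The coefficient of a word depends only on the sublink of components that it visits. We use a small perturbation of a rotationally symmetric metric equal to $d\theta^2+ds^2$ for $s\leq\frac72$.

\subsection{Trees with a long negative puncture}

By the second fact, a word in the differential of a long chord contains at most one long letter. A word in the differential of a short chord contains none.

Suppose that a tree has a long negative puncture. Call the path to it from the positive puncture the \textit{trunk}. The height is $2-O(\epsilon)$ on the trunk and $O(\epsilon)$ on the branches that leave it.

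\begin{lemma}\label{trunk}
Let $v,w$ denote components among $A,B,P,Q,R$.
\begin{itemize}
\item[(a)] Suppose that each edge in a final segment of the trunk has its upper side on some $v$ and its lower side on some $w$, where $w=v$ or $w$ clasps $v$. Then these edges are flow lines of the functions $u_v-l_w$. Every branch leaving this segment contains a puncture and leaves at a $Y_0$-vertex or at the long negative puncture, which is 2-valent.
\item[(b)] Let $v$ clasp $w$ along one disc, and let $J$ be the interval of $\theta$ on which $\chi_v=\chi_w=0$. Consider a branch with sides $(u_v,u_w)$ that starts in $\Omega=J\times[s_0/2,\frac32]$ and has the short chord from $v$ to $w$ as its only puncture. For each starting point there is exactly one such branch.
\end{itemize}
\end{lemma}
\begin{proof}
(a) If $w$ clasps $v$, the only positive difference of a sheet of $v$ and a sheet of $w$ is $u_v-l_w$. The same is true if $w=v$. Since $u_v-l_w\leq T_v+T_w$, both $T_v$ and $T_w$ are close to 1, so the sides avoid the cusp edges. A branch without punctures would have both sides on $v$ or both on $w$. Its height would then be close to 2, which is impossible. Finally, a nonconstant negative gradient line cannot end at a maximum.

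(b) The negative gradient of $u_v-u_w$ points into $\Omega$. On $\Omega$, both $T_v$ and $T_w$ are bounded below independently of $\epsilon$. As in (a), the branch meets no cusp edge and has no further vertex. It is therefore the flow line to the only critical point in $\Omega$.
\end{proof}

\begin{lemma}\label{count}
The coefficient of $c_ja_i$ in $\partial b_j^*$ is $\pm1$ if $j=i$ or $j=3$, and is zero otherwise. The coefficient of $b_1b_1^*$ in $\partial z_B$ is $\pm1$.
\end{lemma}
\begin{proof}
For the word $c_ja_i$, the upper side of the trunk lies on $X_j$ or $A$, and the lower side on $B$. By Lemma \ref{trunk}(a), the trunk is a single flow line of $u_{X_j}-l_B$, from its maximum $b_j^*$ to the base point of $a_i$. This point lies in $D_{X_j}$ exactly when $j=i$ or $j=3$. In that case the upward flow from it stays in the clasp disc and converges to $b_j^*$, so there is exactly one trunk. The remaining branch has sides $(u_{X_j},u_A)$, and is unique by Lemma \ref{trunk}(b).

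For $b_1b_1^*$ the argument is the same, with trunk $(u_B,l_B)$ and branch $(u_B,u_P)$.
\end{proof}

\begin{lemma}\label{hopf}
For every arrow $y:v\to w$ other than $a_1,a_2$, the coefficients of $yy^*$ in $\partial z_v$ and of $y^*y$ in $\partial z_w$ are nonzero in $\K$.
\end{lemma}
\begin{proof}
The sublink $v\cup w$ consists of two saucers clasped along a disc. Its algebra has four generators, with $\partial z_v=\alpha yy^*$ and $\partial z_w=\alpha'y^*y$. The word $yy^*$ is the only closed path of degree 1 at $v$, so $\alpha\neq0$ if and only if the degree 1 homology at $v$ vanishes. The same holds for $\alpha'$ and $w$. Both conditions are isotopy invariant, so by Lemma \ref{unique} each can be checked on one example.

Lemma \ref{count} gives $\alpha=\pm1$ for $B\cup P$. Reflecting this front by $z\mapsto-z$ exchanges the upper and lower saucers and preserves flow trees. So $\alpha'=\pm1$ for the reflected link.
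\end{proof}

\subsection{The differential}

\begin{proposition}\label{differential}
For the front of Proposition \ref{model}, $\CE(\Lambda_{p,q,r})$ is isomorphic to some $\G^\phi$.
\end{proposition}
\begin{proof}
A path of degree 0 cannot return from a tail, and each turn around a triangle $A\to B\to X_j\to A$ uses a long letter $a_i$. The bound on long letters therefore gives $\partial b_j^*\in c_jU$ and condition (b) of Lemma \ref{normal}. Lemma \ref{count} gives $\ell_1=\pm a_1$, $\ell_2=\pm a_2$ and $\ell_3=\pm a_1\pm a_2$, which are pairwise independent over every field.

A word in $\partial z_v$ has exactly one starred letter $y^*$. Read cyclically, its other letters form a path of degree 0 with the same endpoints as $y$. By the same bound, this path is a single arrow, unless $y=x_j$ and the path is $c_ja_ib_jx_j$. In the latter case $z_v$ is long, so the word is one of (\ref{quintic}). Together with Lemma \ref{hopf}, this is condition (c). Now apply Lemma \ref{normal}.
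\end{proof}

Theorem \ref{main}(i) follows from Propositions \ref{differential} and \ref{remove}.

\section{Characteristic two}\label{two}

We now prove Theorem \ref{main}(ii). Assume that $\mathrm{char}(\K)=2$ and that all three tails are nonempty.

\subsection{An obstruction}

Let $\det$ be the alternating form on $U$ with $\det(a_1,a_2)=1$. Define a linear functional on paths by
\[\tr(\gamma_j\,a\,m_k)=\tr(a\eta_j)=\det(a_j,a)\qquad(a\in U).\]
We give it the same values on cyclic rotations of these words, and the value zero on all other words. It vanishes on commutators.

\begin{proposition}\label{obstruction}
If $\G^\phi$ is quasi-isomorphic to $\G$ over $\Bbbk$, then $\tr(\sum_v\phi_v)=0$.
\end{proposition}
\begin{proof}
We first check that $\tr(d\zeta)=0$ for every closed word $\zeta$ of degree 2 and length 4. It suffices to consider words containing some $z_v$, $c_j^*$ or $x_j^*$. Apart from words in tail letters alone, which are cycles, these are listed below up to rotation.
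\[\begin{array}{l|l}
\zeta&\tr(d\zeta)\\\hline
z_Aam_k&\sum_j\det(a_j,a)\\
z_Bm_ka&0\\
z_{X_j}c_jab_j&\det(a_j,a)+\det(a_j,a)\\
\gamma_j\gamma_k&\det(a_k,a_j)+\det(a_j,a_k)\\
\gamma_jaa_i^*&\det(a_j,a)+\det(a_j,a)\\
c_j^*b_j^*m_k,\quad \xi_jc_jc_j^*,\quad \xi_jb_j^*b_j&\det(a_j,a_j)
\end{array}\]
All these values are zero. The third line uses $\xi_j\neq0$.

Since $\G$ is cofibrant, a quasi-isomorphism can be realized by a dg algebra map $f:\G\to\G^\phi$. No arrow is a loop, so $f$ preserves the ideals spanned by nonempty words. A quasi-isomorphism of cofibrant augmented dg algebras induces one on indecomposables, and here the indecomposables have zero differential. Therefore $f(z_v)=\lambda_vz_v+\text{longer words}$, with $\lambda_v\neq0$.

The element $\partial f(\sum z_v)=\sum_y[f(y),f(y^*)]$ is a sum of commutators. Its part of length 2 is $\sum\lambda_vt_v$. Since the quiver is connected, this forces all the $\lambda_v$ to equal one scalar $\lambda$. Its part of length 5 is then $\lambda\sum\phi_v+d\zeta$, where $\zeta$ has length 4. Apply $\tr$.
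\end{proof}

\subsection{The quintic term}

\begin{proposition}\label{odd}
With a suitable position of the tails, the deformation in Proposition \ref{differential} satisfies $\tr(\sum_v\phi_v)=1$.
\end{proposition}
\begin{proof}
We count modulo 2. The normalization of Lemma \ref{normal} then changes only the $a_i^*$, and it shows that $\partial c_3^*=(a_1+a_2)b_3$.

A quintic word containing $\xi_1$ has nonzero trace only if it contains $a_2$. A tree with such a word lies over $D_A\cup D_B$, which avoids the origin, so $\theta$ lifts to a real function on the tree. Choose the lift with values in $[-3,3]$ where a side lies on $P$ or its tail. Following the sides along $A$, from $c_1$ to $a_2$, gives $\theta(a_2)=-8$. Following them along $B$, from $b_1$ to $a_2$, gives $\theta(a_2)=8$. So there is no such tree. The same argument applies to $\xi_2$.

Since $\det(a_3,a_i)=1$ for both $i$, it remains to show that the number of trees with a quintic word containing $\xi_3$ is odd. Let $\Delta=\{\rho\leq1\}$. Attach the tail of $R$ over a small disc inside $\Delta$, centered on the ray $\theta=-2$. Over the rest of $\Delta$ there are only the two sheets of $R$, and their flow is radially outward. No edge can enter $\Delta$, so a tree containing $\xi_3$ starts at $z_R$.

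Such a tree must leave $\Delta$, because its sides cannot pass from $u_R$ to $l_R$ there. It leaves only once, because each outgoing edge has height close to 2. It does so along a ray close to $\theta=-2$. This divides the tree into an inner part, with word $\xi_3$, and an outer part. Continuing the ray to the cusp edge of $R$ identifies the inner parts with the trees that contribute $\xi_3$ to $\partial z_R$. By Lemma \ref{hopf}, their number is odd.

Fix an inner part, and consider outer parts with word $c_3a_ib_3$. By Lemma \ref{trunk}(a), the trunk follows the ray to a $Y_0$-vertex. From there it follows a flow line of $u_A-l_R$ or of $u_R-l_B$ to $a_i$. This flow line is part of one of four, which run from $c_3^*$ or $b_3^*$ to $a_1$ or $a_2$. By the computation of angular derivatives, these four cross the quadrants
\[[-4,0],\qquad[-8,-4],\qquad[0,4],\qquad[4,8]\]
monotonically. The ray therefore meets only the first, from $c_3^*$ to $a_1$, and meets it once.

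The branch leaving at this point has sides $(u_R,u_A)$ and starts in $\Omega$, so it is unique by Lemma \ref{trunk}(b). What remains is the final part of a tree contributing $a_1b_3$ to $\partial c_3^*$. By Lemma \ref{trunk}(a), all such trees begin with that same flow line, and we have seen that their number is odd. Hence each inner part has an odd number of continuations.
\end{proof}

Theorem \ref{main}(ii) follows from Propositions \ref{obstruction} and \ref{odd}.

\end{document}
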